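\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}

\begin{document}
\title[Regenerative embeddings and extra randomness]{Pure jump L\'evy processes whose regenerative embeddings need extra randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct symmetric L\'evy processes of bounded variation which cannot be obtained from a Brownian motion by a regenerative time change in its natural filtration. This gives a negative answer to the question of Vidmar and Warren whether every L\'evy process without a Brownian component admits such an embedding. The examples have bounded jumps, and their Blumenthal--Getoor index can be any number in $(6/7,1]$. The proof rests on a lower bound for the speed at which two copies of an embedding, driven by the same Brownian path, move apart.
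\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper deals with the embedding of a L\'evy process into a Brownian motion $W$ by an increasing family of stopping times $(\tau_u)_{u\geq0}$. For a single distribution this is the Skorokhod embedding problem, and it can be solved by stopping times of the natural filtration of $W$ (see the survey \cite{Ob}). Monroe proved that every semimartingale has the law of a time changed Brownian motion $(W_{\tau_u})_{u\geq0}$ (see \cite{M1} and \cite{M2}), but he allowed the filtration to be larger than the natural one.

For a L\'evy process it is natural to require that the embedding starts afresh at each of the times $\tau_u$, as the classical embedding of a random walk does. Such time changes are called regenerative. They were introduced by Vidmar and Warren \cite{VW}, and they are close to the subordination in the wide sense of Simon \cite{S}.

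In \cite{VW} it is proved that a L\'evy process with a nonzero Brownian component has no regenerative embedding in the natural filtration, unless it is a multiple of Brownian motion. This extends the fact that sticky Brownian motion is not a function of its driving noise (see \cite{Wa}). The argument excludes a positive drift of the subordinator $\tau$, and so it gives no obstruction when $\tau$ is driftless. In the other direction, Bessel processes are used in \cite{VW} to embed stable processes with one sided jumps without extra randomness. Vidmar and Warren ask whether all L\'evy processes without a Brownian component can be embedded in this way, or else which of them can, and they make no conjecture in either direction (see Section 1.1 in \cite{VW}).

We show that not all of them can. Our examples are symmetric and have bounded variation. Their L\'evy measures are lacunary, as in the examples of Orey \cite{Or}, and the jump sizes $a_j$ generate nested lattices. We impose no minimality, integrability or Markov condition on the time change.

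Suppose that an embedding exists. We run it twice along the same Brownian path, once from time $0$ and once from the first time at which $|W|=a_J/2$. A measurable functional is almost continuous, so the two copies must be close when $J$ is large. On the other hand, we prove that a discrepancy of order $a_j$ between the copies creates one of order $a_{j-1}$, with errors which are summable in $j$. Hence the initial discrepancy reaches a scale which does not depend on $J$. The comparison of one functional on two nearby Brownian motions is the method of Tsirelson \cite{T} (see also \cite{BEKSY} and \cite{VW}), and the idea of driving two close solutions apart through all the small scales appears in Barlow \cite{B}. The main difficulty here is that there is no equation to work with, since the embedding is arbitrary. We overcome it by chaining many copies of the embedding.

The setup and the main results are given in Section \ref{sec2}. Section \ref{sec3} contains the chaining argument. In Section \ref{sec4} we estimate the time which the discrepancy between two copies spends at each scale, and in Section \ref{sec5} we combine these estimates and prove Theorems \ref{thm1}--\ref{thm2}.

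\section{Preliminaries and main results}\label{sec2}
Let $\Omega$ be the space of continuous functions $\omega:[0,\infty)\rightarrow\mathbb{R}$ with $\omega_0=0$, equipped with the topology of locally uniform convergence and with the Wiener measure $\PP$. Denote by $W$ the canonical process and by $(\cF_t)_{t\geq0}$ the usual augmentation of its filtration. The shifts are defined by $(\theta_s\omega)_t=\omega_{s+t}-\omega_s$. For a Borel functional $F$ on $\Omega$ and a Brownian motion $B$ we write $F(B)$ for the value of $F$ on the path of $B$, and we omit the argument if $B=W$. The integer part of $z$ is denoted by $[z]$.

A \emph{natural regenerative embedding} of a L\'evy process is a nondecreasing, right continuous family $(\tau_u)_{u\geq0}$ of finite $(\cF_t)$--stopping times such that $(W_{\tau_u})_{u\geq0}$ has the law of this process and, for any $u\geq0$, almost surely
\begin{equation}\label{2.1}
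\tau_{u+v}=\tau_u+\tau_v(\theta_{\tau_u}W),\qquad v\geq0.
\end{equation}
For a nonzero L\'evy process without killing this is exactly an embedding by a regenerative time change in the natural filtration, in the sense of Definition 2.1 and Remark 2.4 in \cite{VW}.

Next, we describe the examples. Let $a_0>a_1>a_2>\dots$ be positive numbers such that the ratios $N_j=a_{j-1}/a_j$ are integers. Set
\begin{equation}\label{2.2}
\nu=\sum_{j=1}^\infty\frac{N_j^2}{2}\left(\delta_{a_j}+\delta_{-a_j}\right),\qquad \epsilon_j=N_j^2a_j,\qquad \ell_j=N_j^{-2}.
\end{equation}
Thus $\epsilon_j$ is the mean variation per unit time of the jumps of modulus $a_j$, and $\ell_j$ is the mean waiting time for such a jump. We assume that there is $\kappa>3$ such that
\begin{equation}\label{2.3}
\epsilon_j\leq 2^{-j}\epsilon_{j-1}\quad\mbox{and}\quad N_j\geq\epsilon_j^{-\kappa}\quad\mbox{for all sufficiently large } j.
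\end{equation}
In particular $m:=\int|x|\,d\nu(x)=\sum_j\epsilon_j<\infty$. Hence there is a L\'evy process with L\'evy measure $\nu$ which is the sum of its jumps. It is symmetric and has no Brownian component.

\begin{thm}\label{thm1}
Under (\ref{2.3}), the L\'evy process which has L\'evy measure (\ref{2.2}) and is the sum of its jumps has no natural regenerative embedding.
\end{thm}

Recall that the Blumenthal--Getoor index of a L\'evy process is the infimum of all $p>0$ for which $\int_{|x|\leq1}|x|^pd\nu(x)<\infty$. Explicit choices of the numbers $a_j$ give the following result.

\begin{thm}\label{thm2}
For any $\beta\in(6/7,1]$ there is a symmetric L\'evy process of bounded variation, with bounded jumps and Blumenthal--Getoor index $\beta$, which has no natural regenerative embedding. For $\beta<1$ one can take $a_j=2^{-[q^{j+1}]}$ in (\ref{2.2}), where $q=2/(2-\beta)$.
\end{thm}

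\begin{rem}
We do not claim that the value $6/7$ is optimal, and we do not obtain a characterization of the L\'evy processes which admit a natural regenerative embedding.
\end{rem}

We will use the identities
\begin{equation}\label{2.4}
\frac{a_j}{\ell_j}=\epsilon_j,\qquad \frac{\ell_j}{a_{j-1}}=\frac{1}{\epsilon_jN_j},\qquad \frac{\ell_j}{\ell_{j-1}}=\frac{\epsilon_{j-1}}{\epsilon_jN_j},\qquad \ell_{j-1}N_j=\frac{\epsilon_j}{\epsilon_{j-1}}.
\end{equation}
By (\ref{2.3}), all four quantities tend to zero faster than any power of $1/j$. Finally, we write
$$|x|_j=\operatorname{dist}(x,a_j\ZZ),\qquad x\in\mathbb{R}.$$
These functions are subadditive and satisfy $|x|_j\leq|x|_{j-1}\leq|x|$.

\section{The main tool}\label{sec3}
Until the end of the proof of Theorem \ref{thm1} we assume, in order to reach a contradiction, that $\tau$ is a natural regenerative embedding of the process in that theorem, and we set $X_u=W_{\tau_u}$. Constants, and the meaning of ``sufficiently large $j$'', may depend on $\nu$ and $\tau$ and on nothing else. The goal of this section is Lemma \ref{lem3.4}, which says that two copies of the embedding cannot keep a nonzero offset constant.

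We first quote the facts that we need from \cite{VW} (Remarks 2.3--2.4 and Propositions 2.6--2.7 there).

\begin{lem}\label{lem3.1}
Let $B$ be a Brownian motion in a filtration $(\cG_t)$ which satisfies the usual conditions, and write $\tau=\tau(B)$, $X=X(B)$.\\
i. The pair $(\tau,X)$ is a L\'evy process in the filtration $(\cG_{\tau_u})_{u\geq0}$, and $\tau$ is a strictly increasing subordinator.\\
ii. If $V$ is a finite stopping time of $(\cG_{\tau_u})$, then $\tau_V$ is a stopping time of $(\cG_t)$ and almost surely $\tau_{V+v}=\tau_V+\tau_v(\theta_{\tau_V}B)$ for all $v\geq0$.
\end{lem}

We call the points $\tau_u$, $u\geq0$, \emph{renewal times}. The intervals $[\tau_{u-},\tau_u]$ of positive length are called \emph{gaps}, and we say that the jump $\Delta X_u$ is \emph{completed} at time $\tau_u$. Set
$$A_t=\inf\{u:\tau_u>t\},\qquad g_t=\tau_{A_t-},\qquad d_t=\tau_{A_t},$$
where $\tau_{0-}=0$. Then $g_t\leq t\leq d_t$, the point $d_t$ is the first renewal time in $[t,\infty)$, and $W_{d_t}-W_{g_t}=\Delta X_{A_t}$. The process $A$ is continuous and adapted. If $S$ is a finite stopping time, then $\{A_S\leq u\}=\{S\leq\tau_u\}$, so Lemma \ref{lem3.1} applies with $V=A_S$. Moreover $g_S=\inf\{t:A_t=A_S\}$ is $\cF_S$ measurable.

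For $j\geq1$ let $X^j$ be the sum of the jumps of $X$ of modulus at most $a_j$. It is a L\'evy process and a martingale in the filtration $(\cF_{\tau_u})$, and
\begin{equation}\label{3.1}
\E(X^j_u)^2=\sigma_j^2u,\qquad a_{j-1}^2\leq\sigma_j^2:=\sum_{i\geq j}a_{i-1}^2\leq2a_{j-1}^2.
\end{equation}
Martingales of the Brownian filtration are continuous. Hence there is a continuous local martingale $M^j$ such that
$$M^j_{t\wedge\tau_u}=\E(X^j_u|\cF_t),\qquad t,u\geq0.$$
By right continuity, almost surely $M^j_{\tau_u}=X^j_u$ for all $u$. Set $Z^j=W-M^j$. Then
\begin{equation}\label{3.2}
Z^j_{\tau_u}=X_u-X^j_u\in a_{j-1}\ZZ,\qquad M^j_{\tau_u}-M^{j+1}_{\tau_u}\in a_j\ZZ,\qquad u\geq0.
\end{equation}
We fix Borel versions of all these functionals.

\begin{lem}\label{lem3.2}
Let $S$ be a finite stopping time. Almost surely the following hold.\\
i. $|M^j_t-M^j_{g_t}|\leq a_j$ for all $t$. In particular, the oscillation of $M^j$ on any interval $[t,d_t]$ is at most $2a_j$.\\
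ii. $\PP\left(|\Delta X_{A_S}|=a_j\,\big|\,\cF_S\right)\geq|M^j_S-M^{j+1}_S|_j/a_j$.\\
iii. $\theta_{d_S}M^j=M^j(\theta_{d_S}W)$ and $\theta_{d_S}Z^j=Z^j(\theta_{d_S}W)$.\\
The same is true if $W$ and $(\cF_t)$ are replaced by $B$ and $(\cG_t)$ as in Lemma \ref{lem3.1}.
\end{lem}
\begin{proof}
By continuity $M^j_{g_S}=X^j_{A_S-}$. On the event $\{S\leq\tau_u\}$ we have $d_S\leq\tau_u$. Applying optional sampling on this event and letting $u\rightarrow\infty$, we get
\begin{equation}\label{3.3}
M^j_S-M^j_{g_S}=\E\left(\Delta X^j_{A_S}\,\big|\,\cF_S\right).
\end{equation}
This gives i for rational $t$, and then for all $t$, because $M^j$ is continuous and $g$ is constant on each gap. Subtract (\ref{3.3}) for $j+1$ from (\ref{3.3}) for $j$. Since $M^j_{g_S}-M^{j+1}_{g_S}\in a_j\ZZ$, we obtain ii.

For iii put $W'=\theta_{d_S}W$ and fix $u,v$. By Lemma \ref{lem3.1}, $X^j_{A_S+v}-X^j_{A_S}=X^j_v(W')$. On the event $\{A_S\leq u\}$ the processes $\theta_{d_S}M^j$ and $M^j(W')$, stopped at $\tau_v(W')$, are uniformly integrable martingales in $(\cF_{d_S+t})_{t\geq0}$ with this common terminal value. So they coincide, and we let $u,v\rightarrow\infty$.

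Finally, $M^j(B)$ is a stochastic integral with respect to $B$. Stopped at $\tau_u(B)$, it is therefore a square integrable martingale in $(\cG_t)$ as well, and the same proofs apply.
\end{proof}

Define
$$\eta_j=\inf\{u:|X^j_u|\geq4a_j\},\qquad\rho_j=\tau_{\eta_j}.$$
By Lemma \ref{lem3.2},
\begin{equation}\label{3.4}
|M^j_{\rho_j}|\geq4a_j,\qquad\max_{t\leq\rho_j}|M^j_t|\leq5a_j.
\end{equation}
The next lemma shows that $W$ typically moves by at most a multiple of $\ell_j$ before time $\rho_j$.

\begin{lem}\label{lem3.3}
We have $\E\eta_j\leq25\ell_j$. There is a constant $\cC_1>0$ such that
$$\PP\left(\max_{t\leq\rho_j}|W_t|>h\right)\leq\frac{\cC_1\ell_j}{h},\qquad j\geq1,\quad0<h\leq1.$$
\end{lem}
\begin{proof}
The process $(X^j_u)^2-\sigma_j^2u$ is a martingale and $|X^j|\leq5a_j$ on $[0,\eta_j]$. Thus $\E\eta_j\leq25a_j^2/\sigma_j^2\leq25\ell_j$.

Put $D_t=W_t-W_{g_t}$. Let $Q_h(u)$ be the number of gaps in $[0,\tau_u]$ on which $|D|$ exceeds $h$. It is finite since $W$ is continuous. By (\ref{2.1}), $Q_h$ is a Poisson process in the filtration $(\cF_{\tau_u})$, with some finite rate $k_h$. We claim that
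\begin{equation}\label{3.5}
hk_h\leq k_1+m,\qquad0<h\leq1.
\end{equation}
Consider the stopping times $S_1=\inf\{t:|D_t|>h\}$ and $S_{i+1}=\inf\{t>d_{S_i}:|D_t|>h\}$. There is exactly one of them in the interior of each gap counted by $Q_h$, and $|D_{S_i}|=h$. Let $S_i'=d_{S_i}\wedge\inf\{t\geq S_i:|D_t|>1\}$. On $[S_i,S_i']$ the process $D$ is a bounded martingale, and so
$$h\,\PP(S_i<\tau_1)\leq\E\left(|D_{S_i'}|\,\I_{S_i<\tau_1}\right).$$
Either $D_{S_i'}$ is the jump of $X$ which belongs to this gap, or $|D_{S_i'}|=1$ and the gap is counted by $Q_1$. Summation over $i$ gives (\ref{3.5}).

If $|W_t|>h$ for some $t\leq\rho_j$, then $\sum_{u\leq\eta_j}|\Delta X_u|>h/2$ or $Q_{h/2}(\eta_j)\geq1$. By the Markov inequality, Wald's identity and (\ref{3.5}), this has probability at most $(4m+2k_1)\E\eta_j/h$.
\end{proof}

We come to the main lemma. Set $K=8\cC_1+6$, and for $y>0$ set
\begin{equation}\label{3.6}
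n_j(y)=[K\ell_j/y]+1,\qquad w_j(y)=800\,n_j(y)\,\ell_j\log(48n_j(y)).
\end{equation}

\begin{lem}\label{lem3.4}
The following holds for all sufficiently large $j$. Let $y>0$, $w=w_j(y)$, and let $r\in\mathbb{R}$ satisfy $|r|_{j-1}\geq y$. Let $(B,S)$ be a random element of $\Omega\times[0,\infty)$, on any probability space, such that both $B$ and $\theta_SB$ are standard Brownian motions. Put $e=a_j$ if $S\wedge\tau_w(B)\geq\rho_j(B)$, and otherwise put
$$e=a_j\wedge\sup_{S\leq t\leq\tau_w(B)}\left|Z^j_t(B)-Z^j_{t-S}(\theta_SB)-r\right|_{j-1},$$
where $\sup\emptyset=0$. Then $\E e\geq a_j/(2n_j(y))$.
\end{lem}
\begin{proof}
Write $a,\ell,n,\rho,M,Z$ for $a_j,\ell_j,n_j(y),\rho_j,M^j,Z^j$. By (\ref{2.4}) we can assume that $a\leq\ell$ and $4K\ell\leq a_{j-1}\leq1$. Let $k=[K\ell/|r|_{j-1}]+1\leq n$. Then
\begin{equation}\label{3.7}
|kr|_{j-1}>K\ell.
\end{equation}
Indeed, this is clear for $k=1$, and otherwise $K\ell<k|r|_{j-1}\leq2K\ell\leq a_{j-1}/2$.

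We construct a chain of copies of $(B,S)$. Start from a Brownian motion $B^0$. Once $B^i$ is defined, draw $S^i$ from the conditional law of $S$ given $B=B^i$, and set $B^{i+1}=\theta_{S^i}B^i$. By induction, each $B^i$ is a Brownian motion and each pair $(B^i,S^i)$ has the law of $(B,S)$. Let $e_i$ be the corresponding copy of $e$.

Let $\Phi$ be the Laplace exponent of $\tau$. It is continuous, $\Phi(0)=0$, and it is unbounded because $\tau_1>0$ almost surely. Choose $p>0$ such that $\Phi(p)=1/(800n\ell)$. The process $\exp(-p\tau_u)+\Phi(p)\int_0^u\exp(-p\tau_v)dv$ is a martingale, so $\E(1-\exp(-p\rho))\leq\Phi(p)\E\eta_j\leq25\ell\Phi(p)$. Since $1-\exp(-x)$ is subadditive and exceeds $1/2$ for $x\geq1$,
$$\PP\left(\sum_{i=0}^k\rho(B^i)>1/p\right)\leq50(n+1)\ell\Phi(p)\leq\frac18.$$
The Markov inequality and (\ref{3.6}) give
$$\PP\left(\min_{0\leq i\leq k}\tau_w(B^i)\leq1/p\right)\leq(n+1)\exp(1-w\Phi(p))\leq\frac18.$$
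By Lemma \ref{lem3.3}, $|B^k|\leq8\cC_1\ell$ on $[0,\rho(B^k)]$ with probability at least $7/8$. Together with (\ref{3.4}) this shows that, with probability at least $5/8$,
\begin{equation}\label{3.8}
\sum_{i=0}^k\rho(B^i)<\min_{0\leq i\leq k}\tau_w(B^i)\quad\mbox{and}\quad\max_{t\leq\rho(B^k)}|Z_t(B^k)|\leq(K-1)\ell.
\end{equation}
It remains to prove that (\ref{3.8}) implies $\sum_{i<k}e_i\geq a$, for then $n\E e\geq5a/8$.

Suppose that (\ref{3.8}) holds and $\sum_{i<k}e_i<a$. By the definition of $e_i$ we have $S^i<\rho(B^i)$ for $i<k$. Fix $0\leq t\leq\rho(B^k)$, and put $t_k=t$ and $t_i=S^i+t_{i+1}$ for $i<k$. By (\ref{3.8}), $S^i\leq t_i\leq\tau_w(B^i)$, and so
$$|Z_{t_i}(B^i)-Z_{t_{i+1}}(B^{i+1})-r|_{j-1}\leq e_i,\qquad i<k.$$
Let $R=\sum_{i<k}S^i$. Adding these inequalities we obtain
\begin{equation}\label{3.9}
|Z_{R+t}(B^0)-Z_t(B^k)-kr|_{j-1}<a,\qquad0\leq t\leq\rho(B^k).
\end{equation}
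From (\ref{3.7})--(\ref{3.9}) it follows that $Z(B^0)$ avoids $a_{j-1}\ZZ$ on the interval $[R,R+\rho(B^k)]$. By (\ref{3.2}) this interval contains no renewal time of $B^0$, and by Lemma \ref{lem3.2} the increment of $M(B^0)$ over it has modulus at most $2a$.

On the other hand $B^k=\theta_RB^0$, so that
$$Z_{R+t}(B^0)-Z_t(B^k)=B^0_R-M_{R+t}(B^0)+M_t(B^k).$$
This function of $t$ is continuous and $a_{j-1}\geq2a$. By (\ref{3.9}) it stays at distance less than $a$ from a single point of $kr+a_{j-1}\ZZ$, so its increment over $[0,\rho(B^k)]$ has modulus less than $2a$. Hence $|M_{\rho(B^k)}(B^k)|<4a$, which contradicts (\ref{3.4}).
\end{proof}

\section{Auxiliary lemmas}\label{sec4}
In this section we compare two copies of the embedding. Fix $J\in\mathbb{N}$ and let
$$s=s_J=\inf\{t:|W_t|=a_J/2\}.$$
The first copy is $\tau$ itself. The second copy is started at time $s$, namely
$$\hat\tau_u=s+\tau_u(\theta_sW),\qquad\hat M^j_t=M^j_{(t-s)^+}(\theta_sW),\qquad\hat Z^j_t=Z^j_{(t-s)^+}(\theta_sW).$$
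Its renewal times, its gaps and the times $\hat g_t,\hat d_t$, $t\geq s$, are defined from $\hat\tau$. Since $\theta_sW$ is a Brownian motion in $(\cF_{s+t})_{t\geq0}$, Lemma \ref{lem3.2} applies to the second copy at every finite stopping time $S\geq s$. We measure the discrepancy between the copies by the continuous local martingales
\begin{equation}\label{4.1}
U^j_t=Z^j_t-\hat Z^j_t=W_{t\wedge s}-M^j_t+\hat M^j_t.
\end{equation}
Set $T=\tau_1\wedge\hat\tau_1$ and define a measure $\mu$ on $[0,1]\times\Omega$ by
$$d\mu=\I_{s\leq\tau_u<T}\,du\,d\PP.$$
For $w>0$ denote
$$O^j_w(u)=\max_{\tau_u\leq t\leq\tau_{u+w}}|U^j_t-U^j_{\tau_u}|.$$
All these objects depend on $J$, but the constants below do not. We begin with an upper bound for the fluctuations of $U^j$ near the lattice $a_{j-1}\ZZ$.

\begin{lem}\label{lem4.1}
There is a constant $\cC_2$ such that for $1\leq j\leq J+1$, $w,y>0$ and $0<\gamma\leq a_{j-1}$,
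$$\int\left(O^j_w(u)\wedge\gamma\right)^2\I_{|U^j_{\tau_u}|_{j-1}\leq y}\,d\mu\leq\cC_2\,w\,(y+\gamma)\,a_{j-1}.$$
\end{lem}
\begin{proof}
Write $U=U^j$ and $b=a_{j-1}$. From (\ref{3.1}) and (\ref{4.1}) we get $\E\langle U\rangle_T\leq3(a_J^2/4+2\sigma_j^2)\leq13b^2$. We claim that
\begin{equation}\label{4.2}
\E\int_0^T\I_{|U_t|_{j-1}\leq z}\,d\langle U\rangle_t\leq27zb,\qquad z>0.
\end{equation}
This is clear for $z\geq b/2$. For $z<b/2$ let $f$ be the $C^1$ function with Lipschitz derivative such that $f(0)=f'(0)=0$ and $f''(x)=\I_{|x|_{j-1}\leq z}-2z/b$ almost everywhere. It is $b$--periodic, $|f'|\leq z$ and $0\leq f\leq zb/2$. The It\^o--Tanaka formula gives $\E\int_0^Tf''(U_t)d\langle U\rangle_t=2\E f(U_T)\leq zb$, and (\ref{4.2}) follows.

Fix $u$ and stop $U$ when its distance from $U_{\tau_u}$ first reaches $\gamma$ after time $\tau_u$. Doob's inequality yields
$$\E\left(\left(O^j_w(u)\wedge\gamma\right)^2\I_{|U_{\tau_u}|_{j-1}\leq y}\,\I_{\tau_{u+w}\leq T}\right)\leq4\E\int_{\tau_u\wedge T}^{\tau_{u+w}\wedge T}\I_{|U_t|_{j-1}\leq y+\gamma}\,d\langle U\rangle_t.$$
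For any $t$ the set $\{u:\tau_u\leq t\leq\tau_{u+w}\}$ is contained in $[A_t-w,A_t]$. Hence, by Fubini's theorem and (\ref{4.2}), the integral of the right hand side over $u$ is at most $108w(y+\gamma)b$. For the same reason the values of $u$ with $\tau_u<T<\tau_{u+w}$ contribute at most $w\gamma^2\leq w\gamma b$.
\end{proof}

Set $\alpha_j=j^{-2}$. Combining the above bound with Lemma \ref{lem3.4}, we show that $U^j$ spends little time at the scales between $a_j$ and $a_{j-1}$.

\begin{lem}\label{lem4.2}
There is a constant $\cC_3$ such that for all sufficiently large $j$ and all $J\geq j$,
$$\mu\left(\alpha_ja_j\leq|U^j_{\tau_u}|_{j-1}<2\alpha_{j-1}a_{j-1}\right)\leq\cC_3\left(\alpha_{j-1}+\frac{\epsilon_j^{\kappa-3}}{\alpha_j^3}\log\frac{1}{\alpha_j\epsilon_j}\right).$$
\end{lem}
\begin{proof}
Fix $y>0$ and $u$, and put $n=n_j(y)$, $w=w_j(y)$. We work on the $\cF_{\tau_u}$ measurable event $\{s\leq\tau_u,\ |U^j_{\tau_u}|_{j-1}\geq y\}$. Set
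$$B=\theta_{\tau_u}W,\qquad S=\hat d_{\tau_u}-\tau_u,\qquad r=U^j_{\tau_u}.$$
By the strong Markov property at $\tau_u$ and at $\hat d_{\tau_u}$, both $B$ and $\theta_SB$ are Brownian motions under the conditional law given $\cF_{\tau_u}$. Let $e$ be as in Lemma \ref{lem3.4}. We claim that $e\leq O^j_w(u)\wedge a_j$.

To see this, assume that $O^j_w(u)<a_j$. By Lemma \ref{lem3.2} the oscillation of $\hat M^j$ on $[\tau_u,\tau_u+S]$ is at most $2a_j$, and $M^j(B)=\theta_{\tau_u}M^j$. Thus (\ref{4.1}) gives $|M^j_t(B)|<3a_j$ for $t\leq S\wedge\tau_w(B)$, and so $S\wedge\tau_w(B)<\rho_j(B)$. Furthermore, by (\ref{3.2}) and part iii of Lemma \ref{lem3.2}, applied to both copies,
$$U^j_{\tau_u+t}-\left(Z^j_t(B)-Z^j_{t-S}(\theta_SB)\right)\in a_{j-1}\ZZ,\qquad t\geq S.$$
This proves the claim.

Lemma \ref{lem3.4} and Jensen's inequality now give
$$\E\left((O^j_w(u)\wedge a_j)^2\,\big|\,\cF_{\tau_u}\right)\geq\frac{a_j^2}{4n^2}$$
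on our event. We apply Lemma \ref{lem4.1} with $2y$ in place of $y$ and with $\gamma=a_j$. Since $\{\tau_u<T\}\in\cF_{\tau_u}$ and $\ell_j=a_j^2/a_{j-1}^2$, we obtain
\begin{equation}\label{4.3}
\mu\left(y\leq|U^j_{\tau_u}|_{j-1}<2y\right)\leq c_1n^3\log(48n)\,\frac{y+a_j}{a_{j-1}}
\end{equation}
for some constant $c_1$.

We sum (\ref{4.3}) over the values $y=2^i\alpha_ja_j$, $i\geq0$, which are smaller than $2\alpha_{j-1}a_{j-1}$. If $y>K\ell_j$, then $n=1$ and $a_j\leq y$, so these terms add up to at most a constant times $\alpha_{j-1}$. If $y\leq K\ell_j$, then $n\leq2K\ell_j/y\leq2K/(\alpha_j\epsilon_j)$ and $y+a_j\leq2y/\alpha_j$. These terms add up to at most a constant times
$$\frac{\ell_j^3}{\alpha_j^3a_j^2a_{j-1}}\log\frac1{\alpha_j\epsilon_j}=\frac{1}{\alpha_j^3\epsilon_j^3N_j}\log\frac1{\alpha_j\epsilon_j},$$
and the lemma follows from (\ref{2.3}).
\end{proof}

It may happen that a discrepancy among the jumps smaller than $a_j$ is not visible in $U^j$, because it is cancelled by the conditional mean of a jump of modulus $a_j$ which is not completed yet. The last lemma shows that such a cancellation is rare, since it is disturbed by the next larger jump.

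\begin{lem}\label{lem4.3}
There is a constant $\cC_4$ such that for all sufficiently large $j$ and all $J\geq j$,
$$\mu\left(|U^j_{\tau_u}|_{j-1}<\alpha_ja_j,\ \ |U^j_{\tau_u}-U^{j+1}_{\tau_u}|_j\geq\alpha_ja_j\right)\leq\frac{\cC_4}{\alpha_j^3}\,\frac{\epsilon_j}{\epsilon_{j-1}}.$$
\end{lem}
\begin{proof}
Write $a=a_j$, $b=a_{j-1}$, $\alpha=\alpha_j$, $\gamma=\alpha a/4$ and $w=2\ell_{j-1}$. By (\ref{2.4}) we can assume that $8a<b\leq1$ and
\begin{equation}\label{4.4}
\frac{8\cC_1\ell_j}{b}+\frac{25\ell_j}{\ell_{j-1}}\leq\frac\alpha4.
\end{equation}
Fix $u$ and put $\zeta=\tau_u$. We will show that on the event $\{s\leq\zeta,\ |U^j_\zeta-U^{j+1}_\zeta|_j\geq\alpha a\}$,
\begin{equation}\label{4.5}
\PP\left(O^j_w(u)\vee O^{j+1}_w(u)\geq\gamma\,\big|\,\cF_\zeta\right)\geq\alpha/8.
\end{equation}
From now on we work on this event. Observe that
\begin{equation}\label{4.6}
U^j-U^{j+1}=(\hat M^j-\hat M^{j+1})-(M^j-M^{j+1}).
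\end{equation}
In view of (\ref{3.2}), $\zeta$ is not a renewal time of the second copy.

Define a stopping time $S$ as follows. If $|W_\zeta-W_{\hat g_\zeta}|\geq b/4$, put $S=\zeta$. Otherwise let $S$ be the first time after $\zeta$ at which one of the two copies completes a jump of modulus larger than $a$. The jumps of modulus $b$ have rate $1/\ell_{j-1}$, so the event $G_0=\{S\leq\tau_{u+\ell_{j-1}}\}$ satisfies $\PP(G_0|\cF_\zeta)\geq1/2$. Let $G\in\cF_S$ be the part of $G_0$ on which
$$|U^i_t-U^i_\zeta|<\gamma,\qquad\zeta\leq t\leq S,\quad i=j,j+1.$$
On $G_0\setminus G$ the event in (\ref{4.5}) occurs. Hence (\ref{4.5}) will follow from
\begin{equation}\label{4.7}
\PP\left(O^j_w(u)\geq\gamma\,\big|\,\cF_S\right)\geq\alpha/4\quad\mbox{on }G.
\end{equation}

On $G$ we have $|U^j_S-U^{j+1}_S|_j>\alpha a/2$. By (\ref{3.2}) and (\ref{4.6}), $S$ is a renewal time of exactly one of the copies. We call this copy the leader and the other one the follower. Let $[g,d]$ be the gap of the follower which contains $S$. By (\ref{4.6}) and part ii of Lemma \ref{lem3.2}, the event $H=\{|W_d-W_g|=a\}$ satisfies
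\begin{equation}\label{4.8}
\PP(H|\cF_S)\geq\alpha/2\quad\mbox{on }G.
\end{equation}

Next, we check that
\begin{equation}\label{4.9}
|W_S-W_g|\geq b/4\quad\mbox{on }G.
\end{equation}
If $S=\zeta$ this holds by definition. Otherwise attach to the first copy the process $Y=Z^j-Z^j_\zeta$ and to the second copy the process $\hat Y=\hat Z^j-\hat Z^j_{\hat g_\zeta}$. By part i of Lemma \ref{lem3.2} we have $|\hat Y_\zeta|<b/4+a$, and so
$$|Y_S-\hat Y_S|\leq|U^j_S-U^j_\zeta|+|\hat Y_\zeta|<b/4+2a.$$
In the interval $(\zeta,S]$ the leader has completed exactly one jump of modulus larger than $a$, and the follower has completed none. By (\ref{3.2}), the process attached to the leader has modulus at least $b$ at time $S$. The process attached to the follower therefore has modulus at least $3b/4-2a$ at time $S$, while it vanishes at time $g$. Using part i of Lemma \ref{lem3.2} again, we get $|W_S-W_g|\geq3b/4-3a\geq b/4$.

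Now put $B=\theta_SW$ and consider the event
$$L=\left\{\max_{t\leq\rho_j(B)}|B_t|\leq b/8,\ \ \eta_j(B)\leq\ell_{j-1}\right\}.$$
From Lemma \ref{lem3.3}, (\ref{4.4}) and (\ref{4.8}) we obtain $\PP(H\cap L|\cF_S)\geq\alpha/4$ on $G$. On $G\cap H\cap L$, (\ref{4.9}) gives $|W_d-W_S|\geq b/4-a>b/8$, and so $S':=S+\rho_j(B)<d$. By Lemma \ref{lem3.2} and (\ref{3.4}), over $[S,S']$ the martingale of the follower ($M^j$ or $\hat M^j$) changes by at most $2a$, and that of the leader changes by at least $4a$. Thus $|U^j_{S'}-U^j_S|\geq2a$.

Moreover $S'\leq\tau_{u+w}$ on this event. Indeed, $A_S\leq u+\ell_{j-1}$. If the first copy is the leader then $S'=\tau_{A_S+\eta_j(B)}$, and if it is the follower then $S'<d=\tau_{A_S}$. We conclude that $O^j_w(u)\geq a\geq\gamma$ on $G\cap H\cap L$. This proves (\ref{4.7}), and with it (\ref{4.5}).

Finally, let $\Lambda$ be the set in the statement of the lemma. We use (\ref{4.5}), and then Lemma \ref{lem4.1} with $y=a$ for both indices $j$ and $j+1$ (for the index $j+1$ the indicator in that lemma equals one). This gives
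\begin{align*}
\frac\alpha8\,\mu(\Lambda)&\leq\mu\left(|U^j_{\tau_u}|_{j-1}\leq a,\ O^j_w(u)\geq\gamma\right)+\mu\left(O^{j+1}_w(u)\geq\gamma\right)\\
&\leq\frac{4\cC_2wab}{\gamma^2}=\frac{128\,\cC_2\,\ell_{j-1}N_j}{\alpha^2},
\end{align*}
and the last identity in (\ref{2.4}) completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec5}
\begin{proof}[Proof of Theorem \ref{thm1}]
We keep the notation of Section \ref{sec4}. As $J\rightarrow\infty$ we have $s_J\rightarrow0$, and so $\theta_{s_J}W\rightarrow W$ almost surely. All these paths have the Wiener law. By Lusin's theorem, a Borel map $F$ from $\Omega$ to a Polish space is continuous on compact sets of measure arbitrarily close to one. It follows that $F(\theta_{s_J}W)\rightarrow F(W)$ in probability. We apply this to $F=\tau_u$ and to $F=M^i$. Since $M^i$ has continuous paths, we get that for any fixed $u$ and $i$,
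\begin{equation}\label{5.1}
\hat\tau_u\rightarrow\tau_u\quad\mbox{and}\quad\max_{t\leq\tau_1}|U^i_t|\rightarrow0\quad\mbox{in probability, as }J\rightarrow\infty.
\end{equation}
Consider the sets
$$\Gamma_j=\left\{(u,\omega):|U^{j+1}_{\tau_u}|_j\geq2\alpha_ja_j\right\},\qquad1\leq j\leq J.$$
From (\ref{5.1}) it follows that
\begin{equation}\label{5.2}
\lim_{J\rightarrow\infty}\mu(\Gamma_k)=0\quad\mbox{for any fixed }k.
\end{equation}

Next, we bound $\mu(\Gamma_J)$ from below. Let $v=2^{-10}$. By (\ref{3.1}) and Doob's maximal inequality, each of the events
$$\left\{\max_{t\leq\tau_v}|M^{J+1}_t|\geq a_J/8\right\},\qquad\left\{\max_{t\leq\hat\tau_v}|\hat M^{J+1}_t|\geq a_J/8\right\}$$
has probability at most $128v=1/8$. Since $\tau$ is strictly increasing, (\ref{5.1}) shows that $\PP(s_J\leq\tau_{v/4},\ \tau_{v/2}<\hat\tau_v)\rightarrow1$. Recall that $|W_{s_J}|=a_J/2$. In view of (\ref{4.1}), for large $J$ we have with probability at least $1/2$
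$$s_J\leq\tau_u<T\quad\mbox{and}\quad|U^{J+1}_{\tau_u}|_J\geq a_J/4\quad\mbox{for all }u\in[v/4,v/2].$$
Therefore
\begin{equation}\label{5.3}
\mu(\Gamma_J)\geq v/8\quad\mbox{for all sufficiently large }J.
\end{equation}

On the set $\Gamma_j\setminus\Gamma_{j-1}$ we have $|U^j_{\tau_u}|_{j-1}<2\alpha_{j-1}a_{j-1}$. If in addition $|U^j_{\tau_u}|_{j-1}<\alpha_ja_j$, then
$$|U^j_{\tau_u}-U^{j+1}_{\tau_u}|_j\geq|U^{j+1}_{\tau_u}|_j-|U^j_{\tau_u}|_{j-1}\geq\alpha_ja_j.$$
Thus $\Gamma_j\setminus\Gamma_{j-1}$ is covered by the two sets in Lemmas \ref{lem4.2}--\ref{lem4.3}. For all sufficiently large $j$ and all $J\geq j$ we obtain
$$\mu(\Gamma_j\setminus\Gamma_{j-1})\leq\pi_j:=\cC_3\left(\alpha_{j-1}+j^6\epsilon_j^{\kappa-3}\log\frac{j^2}{\epsilon_j}\right)+\cC_4\,j^6\frac{\epsilon_j}{\epsilon_{j-1}}.$$
The numbers $\pi_j$ do not depend on $J$, and by (\ref{2.3}) they are summable. Fix $k$ so large that the above estimate holds for all $j>k$ and $\sum_{j>k}\pi_j\leq v/16$. Then (\ref{5.3}) gives
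$$\mu(\Gamma_k)\geq\mu(\Gamma_J)-\sum_{j=k+1}^J\mu(\Gamma_j\setminus\Gamma_{j-1})\geq v/16$$
for all sufficiently large $J$. This contradicts (\ref{5.2}), and so no natural regenerative embedding exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We take $a_j=2^{-[x_j]}$ for a sequence which satisfies $x_j-x_{j-1}>1$. Then each $N_j$ is an integer larger than one, and
$$\log_2N_j=x_j-x_{j-1}+O(1),\qquad\log_2(1/\epsilon_j)=2x_{j-1}-x_j+O(1).$$
If $x_j/x_{j-1}\rightarrow q>1$, then the series $\int|x|^pd\nu(x)=\sum_ja_{j-1}^2a_j^{p-2}$ converges for $p>2-2/q$ and diverges for $p<2-2/q$. So the Blumenthal--Getoor index equals $2-2/q$.

For $6/7<\beta<1$ let $q=2/(2-\beta)\in(7/4,2)$ and $x_j=q^{j+1}$. Then
$$\log_2N_j=(q-1)q^j+O(1),\qquad\log_2(1/\epsilon_j)=(2-q)q^j+O(1).$$
Since $(q-1)/(2-q)>3$, condition (\ref{2.3}) holds for any $\kappa$ strictly between these two numbers.

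For $\beta=1$ let $x_j=2^{j+3}/(j+3)$, so that $x_j/x_{j-1}\rightarrow2$. In this case
$$\log_2N_j\sim\frac{2^{j+2}}{j},\qquad\log_2(1/\epsilon_j)=\frac{2^{j+3}}{(j+2)(j+3)}+O(1),$$
and (\ref{2.3}) holds for any $\kappa>3$. In both cases Theorem \ref{thm1} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} M.T. Barlow, \emph{One dimensional stochastic differential equations with no strong solution}, J. London Math. Soc. (2) \textbf{26} (1982), 335--347.

\bibitem{BEKSY} M.T. Barlow, M. \'Emery, F.B. Knight, S. Song and M. Yor, \emph{Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes}, S\'eminaire de Probabilit\'es XXXII, Lecture Notes in Math. \textbf{1686}, Springer, 1998, 264--305.

\bibitem{M1} I. Monroe, \emph{On embedding right continuous martingales in Brownian motion}, Ann. Math. Statist. \textbf{43} (1972), 1293--1311.

\bibitem{M2} I. Monroe, \emph{Processes that can be embedded in Brownian motion}, Ann. Probab. \textbf{6} (1978), 42--56.

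\bibitem{Ob} J. Ob{\l}\'oj, \emph{The Skorokhod embedding problem and its offspring}, Probab. Surv. \textbf{1} (2004), 321--392.

\bibitem{Or} S. Orey, \emph{On continuity properties of infinitely divisible distribution functions}, Ann. Math. Statist. \textbf{39} (1968), 936--937.

\bibitem{S} T. Simon, \emph{Subordination in the wide sense for L\'evy processes}, Probab. Theory Related Fields \textbf{115} (1999), 445--477.

\bibitem{T} B. Tsirelson, \emph{Triple points: from non-Brownian filtrations to harmonic measures}, Geom. Funct. Anal. \textbf{7} (1997), 1096--1142.

\bibitem{VW} M. Vidmar and J. Warren, \emph{Can L\'evy processes be embedded into Brownian motion without extra randomness?}, preprint (2026), arXiv:2612.33180.

\bibitem{Wa} J. Warren, \emph{Branching processes, the Ray--Knight theorem, and sticky Brownian motion}, S\'eminaire de Probabilit\'es XXXI, Lecture Notes in Math. \textbf{1655}, Springer, 1997, 1--15.
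\end{thebibliography}

\end{document}
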